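\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rm}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}

\begin{document}
\title{Scattering of non-radial solutions to the defocusing energy sub-critical wave equation in 3D: reaching the critical weight\footnote{MSC classes: 35L71, 35L05}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $\partial_t^2u-\Delta u=-|u|^{p-1}u$ in $\Rm^3$ with $3<p<5$ and large data $(u_0,u_1)$, without any symmetry, such that $\nabla u_0,u_1\in L^2((1+|x|)^\kappa dx)$. We show that the solution has a finite critical space-time norm and scatters if $3<p<4$ and $\kappa\geq\frac{5-p}{p-1}$, or if $4\le p<5$ and $\kappa>\frac{5-p}{7-p}$. The first exponent is the scale-invariant one and cannot be lowered. The best earlier condition for non-radial data was $\kappa>\frac{5-p}{2}$. The proof rests on an estimate for the part of $u$ with large amplitude and on a decomposition $u=v+w$, adapted to the amplitude, in which the conformal energy of $v$ can be controlled near the light cone.
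\end{abstract}

\section{Introduction}

This paper is about the long time behaviour of real-valued solutions to
\[
 \left\{\begin{array}{ll} \partial_t^2 u - \Delta u = - |u|^{p-1}u, & (x,t) \in \Rm^3 \times \Rm; \\
 u(\cdot, 0) = u_0; & \\
 u_t (\cdot,0) = u_1 & \end{array}\right.\quad (CP1)
\]
with $3<p<5$. The scaling $u\mapsto \rho^{2/(p-1)}u(\rho x,\rho t)$ preserves the equation and the norm of $\dot H^{s_p}\times\dot H^{s_p-1}$, where $s_p=3/2-2/(p-1)$. All data in this space are expected to give global solutions that scatter. Since no conservation law controls this norm, one often works with finite-energy data that decay at infinity:
\begin{equation}\label{weight}
 \int_{\Rm^3}(1+|x|)^\kappa\left(|\nabla u_0|^2+|u_1|^2\right)dx\le A^2 .
\end{equation}
The homogeneous version of this integral is scale-invariant when $\kappa$ equals
\[
 \kappa_c=2(1-s_p)=\frac{5-p}{p-1}.
\]
The following results are known. Some of them also put the weight on the potential energy; by Lemma \ref{data} this makes no difference when $\kappa\ge\kappa_c$.
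\begin{itemize}
 \item Dodson, Lawrie, Mendelson and Murphy \cite{DLMM} proved scattering under the a priori assumption that the critical Sobolev norm of the solution stays bounded.
 \item For radial data, Shen \cite{Shen15} proved scattering with a bound on the $L^{2(p-1)}L^{2(p-1)}$ norm when $\kappa>1$. Dodson \cite{Dod1,Dod2} later treated all radial data in the critical Sobolev space. Shen \cite{ShenRad} showed that $\kappa\geq\frac{5-p}{p+1}$ is enough for radial solutions to scatter in $\dot H^1\times L^2$. These arguments depend on the symmetry.
 \item For non-radial data, the conformal conservation law handles $\kappa=2$, see \cite{GVconf}. Yang \cite{Yang} lowered this to $\kappa>1$, and Shen \cite{Shen19} to $\kappa>\frac{5-p}{2}$. As far as we know, the last condition is the weakest in the literature. The paper \cite{Shen19} reaches the critical weight for $p=3$, but $\frac{5-p}{2}>\kappa_c$ for every $p\in(3,5)$.
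\end{itemize}

\paragraph{Main Result} We close the gap between $\frac{5-p}{2}$ and $\kappa_c$ when $3<p<4$ and narrow it when $4\le p<5$.

\begin{theorem}\label{main}
Let $3<p<5$, $A>0$ and
\begin{equation}\label{range}
 \kappa\ge\frac{5-p}{p-1}\quad\hbox{if } 3<p<4,\qquad\qquad \kappa>\frac{5-p}{7-p}\quad\hbox{if } 4\le p<5 .
\end{equation}
Let $(u_0,u_1)\in\dot H^1\times L^2$ satisfy \eqref{weight}. No symmetry is assumed. Then the solution $u$ to (CP1) is global,
\[
 \|u\|_{L^{2(p-1)}L^{2(p-1)}(\Rm\times\Rm^3)}\le C<\infty,
\]
and $u$ scatters in both time directions in $\dot H^s\times\dot H^{s-1}$ for every $s\in[s_p,1]$. If $\kappa>\kappa_c$, then $C$ depends only on $A,\kappa,p$. If $\kappa=\kappa_c$, it also depends on a radius $R_0\geq 1$ such that
\begin{equation}\label{tail}
 \int_{|x|>R_0/2}|x|^{\kappa_c}\left(|\nabla u_0|^2+|u_1|^2\right)dx\le\eps_0^2,
\end{equation}
where $\eps_0=\eps_0(p,\kappa)>0$ is a small constant.
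\end{theorem}

\begin{remark}
For $3<p<5$ this removes the radial assumption from the main theorem of \cite{Shen15}, keeps its uniform bound, and replaces the weight exponent $1+2\eps$ by \eqref{range}. It also improves on \cite{Shen19} for every such $p$. For $p=7/2,\ 4,\ 9/2$ the thresholds $3/4,\ 1/2,\ 1/4$ become $3/5,\ 1/3,\ 1/5$.
\end{remark}

\begin{remark}\label{sharp}
For every $\kappa<\kappa_c$ there are data satisfying \eqref{weight} whose solution is not in $L^{2(p-1)}L^{2(p-1)}$. Thus \eqref{range} is optimal for $3<p<4$, and optimal up to the endpoint for $p=4$.
\end{remark}

\begin{proof}
Take $0\neq\varphi\in C_c^\infty(\{1<|x|<2\})$, $R_k=8^k$, $u_1=0$ and $u_0=\sum_{k\ge1}R_k^{-2/(p-1)}\varphi(x/R_k)$. The integral in \eqref{weight} is comparable to $\sum R_k^{\kappa-\kappa_c}<\infty$. By finite speed of propagation, in the region $R_k<|x|<2R_k$, $0<t<R_k/2$ the solution is a rescaled copy of the one with data $(\varphi,0)$. Each of these disjoint regions contributes the same positive amount to $\iint|u|^{2(p-1)}$.
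\end{proof}

\begin{remark}
We do not reach $\kappa_c$ when $4\le p<5$, and we do not settle the conjecture for general data in the critical Sobolev space.
\end{remark}

\paragraph{The idea} Let $\Phi_S$ be the amount of energy that eventually falls a distance $S$ behind the light cone $|x|=t$. The main task is to show that $\Phi_S\lesssim S^{-\kappa}$, as is the case for free waves. We proceed as follows.
\begin{itemize}
 \item The angular and potential energies decay like $t^{-\kappa}$. From this we deduce that $|u|^{p-1}$ is a small potential on the set where $|u|$ exceeds an explicit threshold $\lambda$. The threshold depends on the time and on the distance to the cone.
 \item We cut the data at a radius $R\ge S$ and write $u=v+w$, with $w$ starting from the outer piece. The equation for $w$ takes over the interaction wherever $|u|>\lambda$ or $|w|\gtrsim|u|$. What is left in the equation for $v$ is of size $|v|^{p-1}|w|$, at points where $|v|\lesssim\lambda$.
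 \item In the conformal energy of $v$, this error mainly meets the derivative tangent to outgoing cones. Energy flux shows that this derivative is small in thin shells. This gives a bound for $\Phi_S$ in terms of $\Phi_\sigma$, $\sigma<S$.
 \item Under \eqref{range}, a suitable choice of $R$ makes this bound self-improving.
\end{itemize}
Several ingredients have a history. The decay in the first step is due to Shen \cite{Shen19}; we give a short proof with multipliers of the type used in \cite{DR,Yang}. Splitting a solution into a small part and a part of finite (conformal) energy is the method of \cite{KPV} and of Dodson's radial work \cite{Dod1,Dod2,Dod3}. Pointwise bounds from Kirchhoff's formula go back to J\"orgens \cite{Jor}. To our knowledge the amplitude estimate, the decomposition built on it and the recursion for $\Phi_S$ are new.

\paragraph{The structure of this paper} Section 2 contains notation, local theory and two inequalities on balls. Section 3 gives the weighted energy inequality. In Section 4 we prove the decay estimates and the amplitude estimate. Section 5 constructs the decomposition, and Section 6 proves Theorem \ref{main}.

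\section{Preliminary Results}

\subsection{Notations}

We write $F(u)=|u|^{p-1}u$, $\Box=\partial_t^2-\Delta$, $r=|x|$, $\alpha=t-r$ and $\beta=t+r$. The angular gradient is $\slashed\nabla$, so that $|\nabla z|^2=z_r^2+|\slashed\nabla z|^2$. In $L^qL^\ell$ the first exponent refers to time. The letters $\sigma,S,R,T$ denote powers of $2$ that are at least $1$. We fix an even smooth function $\chi:\Rm\to[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$.

Put $\theta=\frac{p-3}{5-p}$. Then $\frac{1}{\kappa_c}=1+2\theta$ and $\frac{7-p}{5-p}=2+\theta$, so \eqref{range} is equivalent to
\begin{equation}\label{range2}
 \kappa(1+2\theta)\ge1\quad\hbox{and}\quad\kappa(2+\theta)>1 .
\end{equation}
Lowering $\kappa$ only weakens \eqref{weight}. We may therefore assume $\kappa<\frac{5-p}{2}$, which gives $\kappa<1$ and $\kappa\theta<1$. In doing so we keep $\kappa>\kappa_c$ if this held initially.

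We also use a small number $\eta=\eta(p,\kappa)>0$ with
\begin{equation}\label{eta}
 \eta\le 1/30,\qquad 4\eta\le p-3,\qquad 6\eta\le 1-s_p .
\end{equation}
Further smallness conditions, involving only $p$ and $\kappa$, appear in Sections 5 and 6. For $\mu\in\{0,\eta\}$ define
\[
 X=L^{\frac{2}{1-6\eta}}L^{\frac1\eta},\qquad Z_\mu=L^{\frac{2}{1+6\mu}}L^{\frac{2}{1-2\mu}} .
\]
Thus $Z_0=L^2L^2$. H\"older's inequality gives
\begin{align}
 \|Wg\|_{L^1L^2}&\le\|W\|_{Z_\eta}\|g\|_X;\label{holder1}\\
 \|g^4\|_{Z_\mu}&\le\|g\|_{L^\infty L^6}^{3-\gamma}\|g\|_X^{1+\gamma},\qquad \gamma=\gamma(\mu)=\frac{6(\mu+\eta)}{1-6\eta}\le15\eta.\label{holder2}
\end{align}

\subsection{Local theory}

Call $(q,\ell)$ $s$-admissible if $2<q\le\infty$, $2\le\ell<\infty$, $\frac1q+\frac1\ell\le\frac12$ and $\frac1q+\frac3\ell=\frac32-s$. If $(q,\ell)$ is $s$-admissible and $(\tilde q,\tilde\ell)$ is $(1-s)$-admissible, the Strichartz estimates \cite{GV} state that
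\[
 \|(z,z_t)\|_{L^\infty(\dot H^s\times\dot H^{s-1})}+\|z\|_{L^qL^\ell}\lesssim\|(z,z_t)(t_0)\|_{\dot H^s\times\dot H^{s-1}}+\|\Box z\|_{L^{\tilde q'}L^{\tilde\ell'}} .
\]
The exponents of $X$ are $1$-admissible, and $(\infty,2)$ is $0$-admissible.

We use the standard energy theory; see Sections 2 and 3 of \cite{Shen15}. Data in $(\dot H^1\cap L^{p+1})\times L^2$ give a unique global solution to (CP1). On bounded time intervals it depends continuously on the data and has $F(u)\in L^1L^2$, and its $1$-admissible norms are bounded in terms of the energy and the length of the interval. Finite speed of propagation holds. The same local theory applies with an additional source term in $L^1L^2$. We also need the following criterion, which does not require symmetry.

\begin{proposition}[{\cite[Proposition 3.7]{Shen15}}]\label{criterion}
Let $u$ solve (CP1) with data in $(\dot H^1\cap\dot H^{s_p})\times(L^2\cap\dot H^{s_p-1})$. If $u\in L^{2(p-1)}L^{2(p-1)}(\Rm\times\Rm^3)$, then there are free waves $u^\pm$ such that $(u-u^\pm,u_t-u_t^\pm)\to0$ in $\dot H^s\times\dot H^{s-1}$ as $t\to\pm\infty$, for all $s\in[s_p,1]$.
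\end{proposition}

The next lemma allows nonlinearities that are merely measurable in $(x,t)$.

\begin{lemma}\label{small}
Given $C_0$, there is $\delta_0=\delta_0(p,\eta,C_0)>0$ with the following property. Let $N(w)=N(x,t,w)$ be measurable, with $N(0)=0$ and
\[
 |N(w)-N(w')|\le C_0\left(W(x,t)+|w|^{p-1}+|w'|^{p-1}\right)|w-w'|,\qquad \|W\|_{Z_\eta}\le\delta_0 .
\]
Let $(w_0,w_1)\in\dot H^1\times L^2$ have norm $\delta\le\delta_0$ in $\dot H^{s_p}\times\dot H^{s_p-1}$. Then $\Box w=-N(w)$ has a solution on $[0,\infty)$ with these data, such that $\||w|^{p-1}\|_{Z_\mu}\lesssim\delta^{p-1}$ for $\mu\in\{0,\eta\}$ and
\[
 \|\nabla_{x,t}w\|_{L^\infty L^2}+\|w\|_X+\|N(w)\|_{L^1L^2}+\|F(w)\|_{L^1L^2}\lesssim\|(w_0,w_1)\|_{\dot H^1\times L^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eta}, the pairs $(\frac2{s_p},\frac2{1-s_p})$ and $(\frac{2(p-1)}{1+6\mu},\frac{2(p-1)}{1-2\mu})$, $\mu\in\{0,\eta\}$, are $s_p$-admissible. Let $Y$ be the intersection of the three corresponding spaces. The pair given by $1/\tilde q=\frac{1-s_p}2-3\eta$ and $1/\tilde\ell=\frac{s_p}2+\eta$ is $(1-s_p)$-admissible, and
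\[
 \|N(w)-N(w')\|_{L^{\tilde q'}L^{\tilde\ell'}}\lesssim\left(\|W\|_{Z_\eta}+\|w\|_Y^{p-1}+\|w'\|_Y^{p-1}\right)\|w-w'\|_{L^{\frac2{s_p}}L^{\frac2{1-s_p}}} .
\]
So the Picard iterates $w^{(n)}$ converge in a ball of $Y$ of radius $O(\delta)$. By \eqref{holder1} they also obey $\|w^{(n+1)}\|_X\le C\|(w_0,w_1)\|_{\dot H^1\times L^2}+\frac12\|w^{(n)}\|_X$. Fatou's lemma bounds $\|w\|_X$. The other estimates follow from \eqref{holder1} and the energy inequality.
\end{proof}

\subsection{Two inequalities on balls}

Let $B$ be a ball centred at the origin and $z\in H^1(B)$. The one-dimensional Hardy inequality for $rz$ gives
\begin{equation}\label{hardy}
 \int_B\left(z_r^2+\frac{z^2}{r^2}\right)dx\lesssim\int_B\left|\frac{\partial_r(rz)}{r}\right|^2dx .
\end{equation}
We also have the anisotropic Sobolev inequality
\begin{equation}\label{aniso}
 \int_Bz^6\,dx\lesssim\left(\int_B\left(z_r^2+\frac{z^2}{r^2}\right)dx\right)\left(\int_B\left(|\slashed\nabla z|^2+\frac{z^2}{r^2}\right)dx\right)^2 .
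\end{equation}
Both constants are absolute. To prove \eqref{aniso}, rescale each variable separately in Sobolev's inequality to get $\|g\|_{L^6(\Rm^3)}^3\lesssim\prod_{i=1}^3\|\partial_ig\|_{L^2}$. A reflection and cut-off in $r$, together with a partition of unity on $\mathbb S^2$, give \eqref{aniso} with $B$ replaced by $\{1/2<r<1\}$. By scaling it holds on every annulus $\{\rho/2<r<\rho\}$, and we sum over a dyadic partition of $B$.

\section{A Weighted Energy Inequality}

For a function $z(x,t)$ and a weight $f\ge0$ on $\Rm$, put
\[
 L_\pm z=r^{-1}(\partial_t\pm\partial_r)(rz),\qquad \cA(z)=|\slashed\nabla z|^2+\tfrac2{p+1}|z|^{p+1}.
\]
We define an energy density and a flux through the cone $\alpha=a$ by
\begin{align*}
 e_f(z)&=f(\beta)|L_+z|^2+f(\alpha)|L_-z|^2+(f(\alpha)+f(\beta))\cA(z);\\
 \cF_f(z;a;t_1,t_2)&=2\int_{t_1}^{t_2}\!\!\int_{|x|=t-a}\left(f(\beta)|L_+z|^2+f(\alpha)\cA(z)\right)dS\,dt .
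\end{align*}
We write $e_1$ and $\cF_1$ when $f\equiv1$. The integral of $e_1$ over $\Rm^3$ is four times the usual energy. By \eqref{hardy}, its integral over a ball centred at the origin controls that of $|\nabla_{x,t}z|^2+z^2/r^2+|z|^{p+1}$.

\begin{lemma}\label{mult}
Let $z$ be a finite-energy solution to $\Box z+F(z)=G$ on $[0,t_*]$, with $G,F(z)\in L^1L^2$. Let $f(y)$ be one of $1$, $\min\{|y|,t_*\}$, $y^2$. In the last case assume that $G$ and the data have compact support. Then for each $t\le t_*$ and almost every $a$,
\begin{align*}
 \int_{\alpha<a}e_f(z)(x,t)\,dx&+\cF_f(z;a;0,t)\le\int_{\Rm^3}e_f(z)(x,0)\,dx\\
 &+2\int_0^t\!\!\int_{\alpha<a}|G|\left(f(\beta)|L_+z|+f(\alpha)|L_-z|\right)dx\,dt' .
\end{align*}
If $G=0$, then for $t_1<t_2$ and almost every $a$,
\begin{equation}\label{fluxid}
 \int_{\alpha>a}e_1(z)(x,t_2)\,dx=\int_{\alpha>a}e_1(z)(x,t_1)\,dx+\cF_1(z;a;t_1,t_2).
\end{equation}
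\end{lemma}

\begin{proof}
Approximate $G$ and the data by smooth compactly supported functions. The corresponding solutions converge in $C(\dot H^1\times L^2)$, so their fluxes converge in $L^1_{loc}(da)$. It is therefore enough to treat classical solutions with compact support in $x$. The function $\psi=rz$ satisfies
\[
 (\partial_t^2-\partial_r^2)\psi-r^{-2}\Delta_{\mathbb S^2}\psi+r^{1-p}F(\psi)=rG .
\]
Multiply by $2r(f(\beta)L_+z+f(\alpha)L_-z)$. Up to a divergence on $\mathbb S^2$, the result is
\begin{align*}
 (\partial_t-\partial_r)\left[r^2\left(f(\beta)|L_+z|^2+f(\alpha)\cA\right)\right]&+(\partial_t+\partial_r)\left[r^2\left(f(\alpha)|L_-z|^2+f(\beta)\cA\right)\right]\\
 &+r^2\mathcal B=2r^2G\left(f(\beta)L_+z+f(\alpha)L_-z\right),
\end{align*}
where
\[
 \mathcal B=2\left[\frac{f(\beta)-f(\alpha)}r-f'(\beta)-f'(\alpha)\right]\cA+\frac{2(p-3)}{p+1}\cdot\frac{f(\beta)-f(\alpha)}r\,|z|^{p+1}.
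\]
Since $|\alpha|\le\beta$, we have $f(\beta)\ge f(\alpha)$. The square bracket in $\mathcal B$ vanishes for $f=1$ and $f=y^2$. For $f=\min\{|y|,t_*\}$ it is nonnegative, as we check case by case.
\begin{itemize}
 \item If $\beta<t_*$, it equals $0$ for $\alpha>0$ and $2t/r$ for $\alpha<0$.
 \item If $\beta>t_*$, it equals $(t_*-t)/r$ for $\alpha>0$, while for $\alpha<0$ we have $f'(\beta)=0\ge f'(\alpha)$.
\end{itemize}
So $\mathcal B\ge0$, and $\mathcal B=0$ when $f=1$. Now integrate over $\{\alpha<a\}$ or $\{\alpha>a\}$. The axis $r=0$ contributes nothing, because there $\alpha=\beta$ and $\psi_t=0$.
\end{proof}

\section{Preliminary Estimates on Solutions}

From now on $u$ is the solution in Theorem \ref{main}. By time reversal we consider only $t\ge0$.

Let $\eps_0=\eps_0(p,\eta)$ be small enough for the two applications of Lemma \ref{small} below, and choose $R_0$ as in \eqref{tail}. If $\kappa>\kappa_c$, then $R_0$ can be chosen in terms of $A,\kappa,p$. We rescale so that $R_0=1$. This replaces $A^2$ by $R_0^{\kappa_c}A^2$ and preserves the $L^{2(p-1)}L^{2(p-1)}$ norm. Implicit constants may now depend on $p,\kappa,\eta$ and the new $A$. They never depend on $\sigma,S,R,T$ or on the parameter $D$ introduced below.

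\subsection{The initial data and the exterior region}

Define
\[
 e_0=|\nabla u_0|^2+u_1^2+\frac{u_0^2}{r^2}+|u_0|^{p+1},\qquad m(t)=\int_{\Rm^3}\min\left\{1,\frac rt\right\}e_0\,dx .
\]

\begin{lemma}\label{data}
We have $(u_0,u_1)\in\dot H^{s_p}\times\dot H^{s_p-1}$ and
\begin{equation}\label{msum}
 \int_{\Rm^3}(1+r)^\kappa e_0\,dx\lesssim1,\qquad\sum_{R}R^\kappa m(R)\lesssim1 .
\end{equation}
In particular $m(t)\lesssim t^{-\kappa}$ for $t\ge1$. For $\rho\ge1/2$, the pair $(1-\chi(r/\rho))(u_0,u_1)$ has norm at most $C_p\,\eps_0$ in $\dot H^{s_p}\times\dot H^{s_p-1}$.
\end{lemma}

\begin{proof}
For $b\ge0$ and $\rho\geq0$, Hardy's inequality gives $\int_{r>\rho}r^{b-2}u_0^2\le4\int_{r>\rho}r^b|\nabla u_0|^2$. Let $a_\rho$ be the integral of $|\nabla u_0|^2+u_0^2/r^2$ over $\{\rho<r<2\rho\}$. Then $\rho^{\kappa_c}a_\rho\lesssim1$ for all $\rho>0$. By the H\"older and Sobolev inequalities,
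\[
 \int_{\rho<r<2\rho}|u_0|^{p+1}dx\lesssim\rho^{\frac{5-p}2}a_\rho^{\frac{p+1}2}=(\rho^{\kappa_c}a_\rho)^{\frac{p-1}2}a_\rho\lesssim a_\rho .
\]
This proves the first bound in \eqref{msum}. The second follows from $\sum_RR^\kappa\min\{1,r/R\}\lesssim(1+r)^\kappa$.

The dual form of Hardy's inequality in $\dot H^{1-s_p}$ is $\|g\|_{\dot H^{s_p-1}}\lesssim\|r^{\kappa_c/2}g\|_{L^2}$. We apply it to the gradient of the first component and to the second component. Together with \eqref{weight}, \eqref{tail} and Hardy's inequality above, this gives the statements on Sobolev norms.
\end{proof}

Apply Lemma \ref{small} with $N=F$ to the data $(1-\chi(2r))(u_0,u_1)$. The resulting solution equals $u$ where $\alpha<-1$. Hence
\begin{equation}\label{ext}
 \left\||u|^{p-1}\one_{\{\alpha<-1\}}\right\|_{Z_\mu}\le C(p,\eta)\,\eps_0^{p-1},\qquad\mu\in\{0,\eta\}.
\end{equation}

\subsection{Decay estimates}

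\begin{lemma}\label{decay}
For $t\ge2$,
\begin{align}
 \int_{\Rm^3}\left(\cA(u)+\min\left\{1,\frac{|\alpha|}t\right\}e_1(u)\right)dx&\lesssim m(t);\label{decay1}\\
 \int_{r<t+1}\frac{u^2}{r^2}\,dx&\lesssim t^{-\kappa}.\label{decay2}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{decay1}, use Lemma \ref{mult} with $t_*=t$, $f=\min\{|y|,t\}$ and $a>t$. At time $t$ we have $f(\beta)=t$, and at time $0$ we have $e_f\lesssim\min\{r,t\}e_0$.

For \eqref{decay2}, let $\psi=ru$ and $h(r)=\min\{1,(1+|t-r|)/t\}$. By \eqref{decay1} and conservation of energy,
\[
 \int_0^\infty\!\!\int_{\mathbb S^2}h\,\psi_r^2\,d\omega\,dr\lesssim m(t)+t^{-1}\lesssim t^{-\kappa}.
\]
The region $r<t/2$ is then covered by \eqref{hardy}. For $t/2<r<t+1$, Cauchy--Schwarz gives
\[
 \int_{\mathbb S^2}\psi^2\,d\omega\lesssim t^{-\kappa}\int_0^r\frac{dr'}{h(r')}\lesssim t^{1-\kappa}\log\frac{4t}{1+|t-r|}.
\]
Multiply by $r^{-2}\simeq t^{-2}$ and integrate in $r$.
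\end{proof}

We now introduce solid cones and the energy they contain:
\[
 \Gamma_\sigma=\{(x,t):t\ge0,\ \alpha\ge\sigma-2\},\qquad\Phi_\sigma=\sup_{t\ge0}\int_{\Gamma_\sigma(t)}e_1(u)\,dx .
\]
Here $\Gamma_\sigma(t)$ is the ball $\{r\le t-\sigma+2\}$. Conservation of energy gives $\Phi_\sigma\lesssim1$. By \eqref{aniso} and Lemma \ref{decay}, for $t\ge2$,
\begin{equation}\label{L6}
 \int_{\Gamma_\sigma(t)}|u|^{p+1}dx\lesssim t^{-\kappa},\qquad\int_{\Gamma_\sigma(t)}u^6\,dx\lesssim\Phi_\sigma t^{-2\kappa}.
\end{equation}
The set $\Gamma_1\cap\{t\ge2\}$ is the disjoint union of the shells
\[
 \Lambda_{\sigma,T}=(\Gamma_\sigma\setminus\Gamma_{2\sigma})\cap\{T\le t<2T\},\qquad T\ge2,\quad\sigma\le2T .
\]
On $\Lambda_{\sigma,T}$ we have $|\alpha|\le2\sigma$ and $\beta\simeq T$.

\subsection{The part with large amplitude}

Let $K$ be a large constant. For $D\ge2$, $T\ge2$ and $\sigma\le2T$, define $J$ and the threshold $\lambda=\lambda_{\sigma,T}$ by
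\begin{equation}\label{lambda}
 J=D\,(T/\sigma)^\kappa\ge1,\qquad\lambda^{5-p}=K\,J^{1+6\eta}\,T^{-2\kappa}.
\end{equation}

\begin{proposition}\label{amp}
Suppose $\sigma^\kappa\Phi_\sigma\le D$, and let $\Omega=\{(x,t)\in\Gamma_\sigma:T\le t\le2T,\ |u|>\lambda\}$. If $K\ge K_0(A,p,\kappa,\eta)$, then
\[
 \left\||u|^{p-1}\one_\Omega\right\|_{Z_\mu}\lesssim K^{-1}\,\frac{\sigma^\kappa\Phi_\sigma}D\,J^{-\eta},\qquad\mu\in\{0,\eta\},
\]
with a constant independent of $K$.
\end{proposition}

\begin{proof}
We may assume $\Phi_\sigma>0$. Put $a=D\sigma^{-\kappa}\ge\Phi_\sigma$ and $b=T^{-\kappa}$, so that $J=a/b$. Define $\lambda_0$ and $\Xi$ by $\lambda_0^{5-p}=ab$ and $\lambda=\Xi\lambda_0$. Then $\Xi^{5-p}=KJ^{6\eta}$. Split $F=F_1+F_2$ with $F_1(u)=\chi(u/\lambda)F(u)$. Let $\zeta$ solve $\Box\zeta=-F_1(u)$ on $[T,2T]$ with zero data at time $2T$.

\emph{Step 1: $|\zeta|\le\lambda/2$ in $\Gamma_\sigma$.} Let $t'\in[T,2T]$. We treat the sets $|u|\le\lambda_0$ and $\lambda_0<|u|\le2\lambda$ with the first and second bound in \eqref{L6}, respectively. This gives
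\[
 a\int_{\Gamma_\sigma(t'),\,|u|\le2\lambda}|u|^{2(p-1)}dx\lesssim\lambda_0^{p-3}ab+\left(\lambda_0^{2(p-4)}+\lambda^{2(p-4)}\right)(ab)^2\lesssim\lambda^2\,\Xi^{-2c},
\]
where $c=\min\{1,5-p\}$. On $\Gamma_\sigma(t')$ we also have $\|\nabla u\|_{L^2}+\|u\|_{L^6}\lesssim a^{1/2}$. Hence, on this ball,
\[
 \|\nabla F_1(u)\|_{L^1}+\|F_1(u)\|_{L^{3/2}}\lesssim\lambda\,\Xi^{-c}.
\]
For any ball $B'$, the divergence theorem and H\"older's inequality give
\[
 \int_{\partial B'}|g|\,dS\lesssim\|\nabla g\|_{L^1(B')}+\|g\|_{L^{3/2}(B')}.
\]
If $(x,t)\in\Gamma_\sigma$, then $B(x,\rho)\subset\Gamma_\sigma(t+\rho)$. Using also $|F_1|\lesssim\lambda^p$, we get from Kirchhoff's formula
\[
 |\zeta(x,t)|\le\int_0^{2T-t}\!\frac1{4\pi\rho}\int_{\partial B(x,\rho)}|F_1(u(\cdot,t+\rho))|\,dS\,d\rho\lesssim\int_0^T\min\left\{\rho\lambda^p,\frac{\lambda\,\Xi^{-c}}\rho\right\}d\rho .
\]
Split the last integral at $\rho_0=\Xi^{-1}\lambda^{-(p-1)/2}$. Because $\kappa\ge\kappa_c$,
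\[
 T/\rho_0=\Xi^{\frac{p+1}2}\,T^{1-\kappa/\kappa_c}J^{\frac1{2\kappa_c}}\le\Xi^{\frac{p+1}2}J^{\frac1{2\kappa_c}},
\]
and $\log J\lesssim\log\Xi$. Thus $|\zeta|\lesssim\lambda\,\Xi^{-c}(1+\log\Xi)$. As $\Xi^{5-p}\ge K$, this is at most $\lambda/2$ for large $K$.

\emph{Step 2: a Strichartz bound on $\Omega$.} Extend $(u,u_t)(\cdot,2T)$ from the ball $\Gamma_\sigma(2T)$ to a pair whose $\dot H^1\times L^2(\Rm^3)$ norm is $\lesssim\Phi_\sigma^{1/2}$. This is possible because $\Phi_\sigma$ also controls the integral of $u^2/r^2$. Let $h$ solve $\Box h=-\one_{\Gamma_\sigma}F_2(u)$ on $[T,2T]$ with this pair as data at time $2T$.

The set $\Gamma_\sigma\cap\{T\le t\le2T\}$ lies in the backward domain of determination of $\Gamma_\sigma(2T)$, so $u=h+\zeta$ there. By Step 1, $|u|\le2|h|$ on $\Omega$. For $t_1\in[T,2T]$ put
\[
 y(t_1)=\Phi_\sigma^{-1/2}\|u\one_\Omega\|_{X([t_1,2T])}.
\]
This function is finite and continuous, and $y(2T)=0$. On $\Omega$ we have $|u|^{p-1}\le\lambda^{p-5}u^4$. So \eqref{holder2} and \eqref{L6} give, on $[t_1,2T]$,
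\begin{equation}\label{Zy}
 \left\||u|^{p-1}\one_\Omega\right\|_{Z_\mu}\lesssim\lambda^{p-5}\,\Phi_\sigma b\left(\frac{\Phi_\sigma}b\right)^{\gamma/3}y^{1+\gamma}\le K^{-1}\frac{\Phi_\sigma}a\,J^{-\eta}\,y^{1+\gamma}.
\end{equation}
In the last step we used $\Phi_\sigma/b\le J$ and $\gamma/3\le5\eta$. The source of $h$ is bounded by $|u|^p\one_\Omega$. The Strichartz estimates, \eqref{holder1} and \eqref{Zy} now yield $y\lesssim1+K^{-1}y^{2+\gamma(\eta)}$. For large $K$ a continuity argument gives $y(T)\lesssim1$, and \eqref{Zy} completes the proof.
\end{proof}

\section{A Decomposition}

This section proves the recursive bound for $\Phi_S$. Set
\[
 C_1=\frac{2(p+1)}{5-p}+\frac2\kappa,\qquad\theta'=\theta+(6\theta+2C_1)\eta .
\]
We take $\eta$ small enough that $\theta'<2\theta$ and $\kappa\theta'<1$.

\begin{proposition}\label{key}
Let $R\ge S\ge8$ and $D\ge2$. Suppose that $\sigma^\kappa\Phi_\sigma\le D$ for all $\sigma<S$. Then
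\[
 \Phi_S\lesssim\frac RS\,m(R)\left(1+\Theta^{\frac1{2\eta}}\right),\qquad\Theta=D^{\theta'}S^{1-\kappa/\kappa_c}\left(\frac RS\right)^{-\kappa(1+2\theta-\theta')}.
\]
\end{proposition}

In the proof, sums and unions over $(\sigma,T)$ run over $\sigma<S$ and $T\ge R/4$. Such pairs satisfy $T\ge2$ and $\sigma\le2T$.

\subsection{Construction of the two parts}

Define
\[
 \mathcal D=\{t\ge0,\ \beta\ge R,\ \alpha<S-2\},\qquad\mathcal G=\bigcup_{\sigma,T}\left\{(x,t)\in\Lambda_{\sigma,T}:|u|\le\lambda_{\sigma,T}\right\},
\]
and $W=|u|^{p-1}\one_{\mathcal D\setminus\mathcal G}$. A point of $\mathcal D$ with $\alpha\ge-1$ has $t\ge(R-1)/2\ge R/4$, so it lies in one of these shells. By \eqref{ext} and Proposition \ref{amp},
\begin{equation}\label{W}
 \|W\|_{Z_\eta}\le C(p,\eta)\,\eps_0^{p-1}+CK^{-1}\sum_{\sigma,T}(\sigma/T)^{\kappa\eta}\le C(p,\eta)\,\eps_0^{p-1}+C'K^{-1}.
\end{equation}
Regarding $u$ as a given function, we introduce the nonlinearity
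\[
 N(x,t,w)=\one_{\mathcal D}\left(1-\one_{\mathcal G}\,\chi(4w/u)\right)\left(F(u)-F(u-w)\right),
\]
where $\chi(4w/u)$ is read as $0$ if $u=0$.

Outside $\mathcal G$ we clearly have $|\partial_wN|\le C_p(W+|w|^{p-1})$. On $\mathcal G$, $N$ vanishes for $|w|\le|u|/4$. For $|w|\ge|u|/4$ we have $|\partial_wN|\le C_p(|u|+|w|)^{p-1}\le C_p'|w|^{p-1}$, since the derivative of the cut-off is $O(1/|u|)$ and is supported in $|w|\le|u|/2$. So $N$ has the form required in Lemma \ref{small}, with $C_0=C_0(p)$.

With $\eps_0$ small and $K\geq K_0$ large, \eqref{W} is at most $\delta_0$. We fix such a $K=K(A,p,\kappa,\eta)$ for the rest of the paper. By Lemmas \ref{small} and \ref{data}, there is a global solution to
\[
 \Box w=-N(w),\qquad(w,w_t)|_{t=0}=(1-\chi(r/R))(u_0,u_1),
\]
and it satisfies
\begin{equation}\label{wbound}
 \|\nabla_{x,t}w\|_{L^\infty L^2}+\|w\|_X+\|N(w)\|_{L^1L^2}+\|F(w)\|_{L^1L^2}\lesssim m(R)^{1/2}.
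\end{equation}
The initial energy of $w$ is $\lesssim m(R)$. Applying Lemma \ref{mult} with $f=1$ to $\Box w+F(w)=F(w)-N(w)$, we get
\begin{equation}\label{wflux}
 \cF_1(w;a;0,\infty)\lesssim m(R)\quad\hbox{for almost every }a .
\end{equation}
The data and the source of $w$ are supported in $\{\beta\ge R\}$, so $w=0$ where $\beta<R$.

Now let $v=u-w$. It solves $\Box v+F(v)=G$ with $G=N(w)-F(u)+F(v)$ and data $\chi(r/R)(u_0,u_1)$. In the region $\alpha<S-2$,
\[
 G=-\one_{\mathcal D\cap\mathcal G}\,\chi(4w/u)\left(F(u)-F(v)\right).
\]
In particular $G=0$ for $\alpha<-1$, so $v$ has compact support in $x$. Where the right side is nonzero we have $|w|\le|u|/2$, and hence $|v|\simeq|u|$. Therefore, in $\{\alpha<S-2\}$, $G$ is supported in the shells, and on $\Lambda_{\sigma,T}$
\begin{equation}\label{G}
 |G|\lesssim\one_{\mathcal G}\min\{|u|,|v|\}^{p-1}|w|\le\lambda^{\frac{p-3}2+(p+1)\eta}\,|v|^{(p+1)(\frac12-\eta)}\,|w| .
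\end{equation}

\subsection{The conformal energy of $v$}

Take $f(y)=y^2$. The initial conformal energy of $v$ satisfies
\[
 Q_0=\int_{\Rm^3} e_f(v)(x,0)\,dx\lesssim\int_{r\le2R}r^2e_0\,dx\lesssim R^2m(R).
\]
Fix $t_*<\infty$, restrict all integrals to $t\le t_*$, and define
\[
 Q=Q_0+\sum_{\sigma,T}I_{\sigma,T},\qquad I_{\sigma,T}=\iint_{\Lambda_{\sigma,T}}|G|\left(\beta^2|L_+v|+\alpha^2|L_-v|\right)dx\,dt .
\]
This is finite, because $G\in L^1L^2$ and $v$ has finite energy and compact support on $[0,t_*]$. By Lemma \ref{mult}, for $t\le t_*$ and almost every $a<S-2$,
\begin{equation}\label{Q}
 \int_{\alpha<S-2}e_f(v)(x,t)\,dx+\cF_f(v;a;0,t_*)\lesssim Q .
\end{equation}

Consider one shell $\Lambda_{\sigma,T}$. Integrating the flux bound in $a$, and the fixed-time bound in $t$, gives
\[
 \iint_{\Lambda_{\sigma,T}}\beta^2|L_+v|^2\lesssim\sigma Q,\qquad\iint_{\Lambda_{\sigma,T}}\alpha^2|L_-v|^2\lesssim TQ .
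\]
Since $\beta\simeq T$ and $|\alpha|\lesssim\sigma\lesssim T$ there,
\[
 \left\|\beta^2|L_+v|+\alpha^2|L_-v|\right\|_{L^2(\Lambda_{\sigma,T})}\lesssim T(\sigma Q)^{1/2}+\sigma(TQ)^{1/2}\lesssim T(\sigma Q)^{1/2}.
\]
By \eqref{Q}, the integral of $|v|^{p+1}$ over a time slice of the shell is $\lesssim Q/T^2$. So \eqref{G}, \eqref{wbound} and H\"older's inequality give
\[
 \|G\|_{L^2(\Lambda_{\sigma,T})}\lesssim\lambda^{\frac{p-3}2+(p+1)\eta}\left(Q/T^2\right)^{\frac12-\eta}T^{3\eta}\,m(R)^{1/2}.
\]
Multiplying the two bounds, we obtain
\[
 I_{\sigma,T}\lesssim Q^{1-\eta}\left(T^5\lambda^{p+1}\right)^\eta\left(m(R)\,\sigma\lambda^{p-3}\right)^{1/2}.
\]
We now insert \eqref{lambda}. Using $\kappa\ge\kappa_c$ and $T/R\le T/\sigma\le J^{1/\kappa}$, we find
\begin{align*}
 T^5\lambda^{p+1}&\lesssim T^{2-\kappa}\,T^{3(1-\kappa/\kappa_c)}J^{\frac{2(p+1)}{5-p}}\le R^{2-\kappa}J^{C_1};\\
 \lambda^{p-3}&\lesssim T^{-2\kappa\theta}J^{\theta+6\theta\eta}.
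\end{align*}
Since $J=D(T/\sigma)^\kappa$, it follows that
\[
 I_{\sigma,T}\lesssim Q^{1-\eta}R^{(2-\kappa)\eta}\left(m(R)\,D^{\theta'}\sigma^{1-\kappa\theta'}\,T^{-\kappa(2\theta-\theta')}\right)^{1/2}.
\]
The exponent of $\sigma$ is positive and that of $T$ is negative. Summing the two geometric series gives
\[
 Q\lesssim R^2m(R)+Q^{1-\eta}R^{(2-\kappa)\eta}\left(R^\kappa m(R)\,\Theta\right)^{1/2}.
\]
Young's inequality absorbs the factor $Q^{1-\eta}$. Because $R^\kappa m(R)\lesssim1$ and $\frac1{2\eta}\ge1$, we arrive at
\begin{equation}\label{Qbound}
 Q\lesssim R^2m(R)+R^{2-\kappa}\left(R^\kappa m(R)\,\Theta\right)^{\frac1{2\eta}}\lesssim Q_*\doteq R^2m(R)\left(1+\Theta^{\frac1{2\eta}}\right),
\end{equation}
uniformly in $t_*$.

\subsection{Proof of Proposition \ref{key}}

Let $S/2-2<a<S-2$. Then $a\ge S/4$ and $\Gamma_S\subset\{\alpha>a\}$. By \eqref{fluxid}, for almost every such $a$,
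\[
 \Phi_S\le\int_{\alpha>a}e_1(u)(x,R)\,dx+\cF_1(u;a;R,\infty).
\]
The first term is $\lesssim(R/S)\,m(R)$ by \eqref{decay1}. The second is $\lesssim\cF_1(v;a;R,\infty)+m(R)$ by \eqref{wflux}. Since $e_f(v)\ge t^2(|L_+v|^2+\cA(v))$, the bounds \eqref{Q} and \eqref{Qbound} imply
\[
 \frac2S\int_{S/2-2}^{S-2}\cF_1(v;a;R,\infty)\,da\lesssim\frac1S\int_R^\infty\frac{Q_*}{t^2}\,dt=\frac{Q_*}{RS}.
\]
Averaging in $a$ proves the proposition. \qed

\section{Proof of the Main Theorem}

\subsection{The energy behind the light cone}

\begin{proposition}\label{fluxdecay}
We have $\sum_\sigma\sigma^\kappa\Phi_\sigma\lesssim1$.
\end{proposition}

\begin{proof}
We first show that the terms are bounded. Fix $S_*$ and let $D=\max_{\sigma\le S_*}\sigma^\kappa\Phi_\sigma$. Suppose the maximum is attained at $\sigma=S$. Since $\Phi_S\lesssim1$, we have $S\gtrsim D^{1/\kappa}$. If $S<8$ or $D<2$, then $D\lesssim1$ already.

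Otherwise apply Proposition \ref{key} with $R\ge S$ chosen so that
\[
 R/S\simeq D^{\frac{1-\eta}{1-\kappa}}.
\]
As $1-\kappa/\kappa_c\le0$, we get $\Theta\lesssim D^\nu$ with
\[
 \nu=\theta'+\frac1\kappa-(1+2\theta)-\frac{(1-\eta)\,\kappa\,(1+2\theta-\theta')}{1-\kappa}.
\]
As $\eta\to0$,
\[
 \nu\to\frac1\kappa-\frac{1+\theta}{1-\kappa}=\frac{1-\kappa(2+\theta)}{\kappa(1-\kappa)},
\]
which is negative by \eqref{range2}. Our last requirement on $\eta$ is $\nu\le0$. Then $\Theta\lesssim1$, and
\[
 D=S^\kappa\Phi_S\lesssim S^\kappa\cdot\frac RS\cdot R^{-\kappa}=\left(\frac RS\right)^{1-\kappa}\lesssim D^{1-\eta}.
\]
Hence $D\lesssim1$, independently of $S_*$.

We may now use Proposition \ref{key} for every $S\ge8$, with $R=S$ and a fixed $D\simeq1$. Then $\Theta\lesssim1$, so $\Phi_S\lesssim m(S)$. The claim follows from \eqref{msum}.
\end{proof}

\subsection{Completion of the proof}

By Lemma \ref{data} the solution has finite energy, so it is global, and its data lie in the critical Sobolev space. By Proposition \ref{criterion} and time reversal, it remains to bound $\iint_{t\ge0}|u|^{2(p-1)}dx\,dt$.

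The region $\alpha<-1$ is covered by \eqref{ext} with $\mu=0$. The region $\Gamma_1\cap\{t\le2\}$ is bounded and $2(p-1)<8$, so it is covered by the local $L^8L^8$ bound. The rest is the union of the shells $\Lambda_{\sigma,T}$ with $T\ge2$ and $\sigma\le2T$.

Fix $D=2+\sup_\sigma\sigma^\kappa\Phi_\sigma\lesssim1$ and define $\lambda$ by \eqref{lambda}. Proposition \ref{amp} with $\mu=0$ gives
\[
 \iint_{\Lambda_{\sigma,T}\cap\{|u|>\lambda\}}|u|^{2(p-1)}dx\,dt\lesssim\sigma^\kappa\Phi_\sigma\,(\sigma/T)^{2\kappa\eta}.
\]
By \eqref{fluxid}, $\cF_1(u;a;0,\infty)\le\Phi_\sigma$ for almost every $a\ge\sigma-2$. Integrating in $a$ gives $\iint_{\Lambda_{\sigma,T}}|u|^{p+1}\lesssim\sigma\Phi_\sigma$. Therefore
\begin{align*}
 \iint_{\Lambda_{\sigma,T}\cap\{|u|\le\lambda\}}|u|^{2(p-1)}dx\,dt&\lesssim\lambda^{p-3}\sigma\Phi_\sigma\\
 &\lesssim\sigma^{1-\kappa(1+2\theta)}\cdot\sigma^\kappa\Phi_\sigma\,(\sigma/T)^{\kappa\theta(1-6\eta)}.
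\end{align*}
The factor $\sigma^{1-\kappa(1+2\theta)}$ is at most $1$ by \eqref{range2}. We sum both bounds first over $T\ge\sigma/2$ and then over $\sigma$. The total is $\lesssim\sum_\sigma\sigma^\kappa\Phi_\sigma\lesssim1$, by Proposition \ref{fluxdecay}.

All constants depend only on $p$, $\kappa$ and the rescaled value of $A$, which is the dependence stated in Theorem \ref{main}. \qed

\end{document}
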